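\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,left=2.7cm,right=2.7cm,top=3cm,bottom=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\IE}{\mathtt{IE}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\define}[1]{\textbf{#1}}

\title{Markovian properties of expansive actions on compact groups:\\ finite type, rank gaps and the homoclinic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

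\begin{document}
\maketitle

\begin{abstract}
Barbieri, Garc\'ia-Ramos and Li proved that many expansive actions of amenable groups on compact abelian groups have the strong topological Markov property, so that homoclinic points detect their entropy. We remove the assumption that the compact group is abelian, and we replace the strong Atiyah conjecture by the Ore condition. For elementary amenable groups with bounded torsion and for left orderable amenable groups, we need finite presentation only for the rational dual of the identity component. For totally disconnected groups the result is optimal: we characterize the amenable groups over which every group shift has the strong topological Markov property.
\end{abstract}

\noindent\textbf{Key words and phrases:} expansive actions, compact group automorphisms, topological Markov properties, homoclinic points, entropy, group shifts, Ore condition.

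\smallskip
\noindent\textbf{MSC2020:} \textit{Primary:} 37B40, 22D40, 20C07. \textit{Secondary:} 37B10, 37C29.

\section{Introduction}

The strong topological Markov property was introduced for subshifts in \cite{BGMT}, and for general actions by Barbieri, Garc\'ia-Ramos and Li \cite{BGL}. An action of a countable group $G$ on a compact metric space $(X,d)$ has the \define{strong TMP} if for each $\varepsilon>0$ there are $\delta>0$ and a finite set $F\subset G$ containing the identity with the following property. If $A\subset G$ is finite and $d(sx,sy)\le\delta$ for all $s\in FA\setminus A$, then some $z\in X$ satisfies $d(sz,sx)\le\varepsilon$ for $s\in FA$ and $d(sz,sy)\le\varepsilon$ for $s\notin A$. In other words, two orbits which nearly agree on a collar of fixed width can be glued along it.

By an \define{action by automorphisms} we mean an action of $G$ on a compact metrizable group $X$ by continuous automorphisms. It is \define{algebraic} if $X$ is abelian, and \define{expansive} if some neighborhood of the identity $e_X$ contains no orbit other than $\{e_X\}$. The \define{homoclinic group} $\Delta(X)$ consists of the points $x$ with $sx\to e_X$ as $s\to\infty$. We say that $G$ has \define{bounded torsion} if its finite subgroups have bounded order.

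The main theorem of \cite{BGL} concerns an expansive algebraic action of an amenable group in two situations. In the first, $\ZZ G$ is left Noetherian. In the second, $G$ has bounded torsion and satisfies the strong Atiyah conjecture, and the dual module $\widehat X$ is finitely presented. The theorem says that the action has the strong TMP. It follows that positive entropy is equivalent to $\Delta(X)\ne\{e_X\}$, and completely positive entropy to the density of $\Delta(X)$. These equivalences are due to Lind and Schmidt \cite{LS} for $\ZZ^d$, and to Chung and Li \cite{CL} in the Noetherian case.

To state our extension we need some terminology. An action by automorphisms is of \define{finite type} \cite{KS,Sc} if it is isomorphic to the shift action on
\[
X(S,K)=\{x\in L^G:(x_{st})_{t\in S}\in K\text{ for all }s\in G\},
\]
where $L$ is a compact Lie group, $S\subset G$ is finite and nonempty, and $K\le L^S$ is a closed subgroup. By duality, an algebraic action is of finite type exactly when $\widehat X$ is finitely presented. If the action is expansive, then the identity component $X^0$ is abelian \cite{Lam}, and we put
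\[
M(X)=\QQ\otimes\widehat{X^0}.
\]
This is a left $\QQ G$-module. It is of \define{type $FP_2$} if there is an exact sequence $P_2\to P_1\to P_0\to M(X)\to0$ with each $P_i$ finitely generated and free.

An element of a ring is \define{regular} if it is neither a left nor a right zero divisor. The \define{Ore condition} asks that for every $a$ and every regular $b$ there are $v$ and a regular $\omega$ with $a\omega=bv$. Finally, for a field $\KK$ the \define{rank} of $a\in\KK G$ is
\[
\rk(a)=\inf_F\frac{\dim_\KK \operatorname{span}\{sa:s\in F\}}{|F|},
\]
where $F$ ranges over the nonempty finite subsets of $G$. We say that $G$ has a \define{rank gap over $\KK$} if there is $\kappa>0$ with $\rk(a)\ge\kappa$ for all nonzero $a\in\KK G$. It has a \define{uniform rank gap} if one $\kappa$ works for all the fields $\Fp$.

\begin{theorem}\label{T-main}
Let $G\curvearrowright X$ be an expansive action by automorphisms of a countably infinite amenable group on a compact metrizable group, not necessarily abelian. Suppose that one of the following holds:
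\begin{enumerate}[(1)]
\item $\ZZ G$ is left Noetherian;
\item the action is of finite type and $\QQ G$ satisfies the Ore condition;
\item the action is of finite type and $M(X)$ is of type $FP_2$;
\item $G$ has a uniform rank gap and $M(X)$ is finitely presented.
\end{enumerate}
Then $G\curvearrowright X$ has the strong TMP. Consequently:
\begin{enumerate}[i.]
\item the entropy is positive if and only if $\Delta(X)$ is nontrivial;
\item the entropy is completely positive if and only if $\Delta(X)$ is dense in $X$.
\end{enumerate}
\end{theorem}

Bounded torsion and the strong Atiyah conjecture together imply the Ore condition (Proposition~\ref{P-rings}). So cases (1) and (2) contain the theorem of \cite{BGL}. Case (3) requires nothing of $G$ beyond amenability. Case (4) applies to all elementary amenable groups with bounded torsion and to all left orderable amenable groups, and it imposes no condition on $X/X^0$.

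For nonabelian $X$, the ``if'' parts of (i) and (ii) are in \cite{BGL}. The ``only if'' parts for polycyclic-by-finite $G$ were understood in two extreme cases. A connected $X$ is abelian. A totally disconnected $X$ is a subshift of finite type \cite{Sc}, and there the gluing argument of Meyerovitch \cite{Me} applies. The two cases do not combine formally, since homoclinic points of $X/X^0$ have to be lifted to $X$. We know of no earlier treatment of the mixed case, even for $G=\ZZ^2$.

A \define{group shift} is a closed invariant subgroup of $L^G$ with $L$ a finite group. Up to isomorphism, these are the expansive actions by automorphisms on totally disconnected groups. They always have the weaker TMP \cite{BGMT}. An elementary amenable group has group shifts which are not of finite type unless it is virtually polycyclic \cite{Sa}. For group shifts we find the exact hypothesis.

\begin{theorem}\label{T-shifts}
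For a countably infinite amenable group $G$ the following are equivalent:
\begin{enumerate}[(a)]
\item every group shift over $G$ has the strong TMP;
\item $G$ has a rank gap over $\Fp$ for every prime $p$.
\end{enumerate}
If $G$ is elementary amenable, they hold if and only if $G$ has bounded torsion. If $G$ has no nontrivial finite normal subgroup, they hold if and only if every group shift of positive entropy has a nontrivial homoclinic point.
\end{theorem}

The Ore condition fails for lamplighter groups \cite{LLS}. We show that the strong TMP fails there too, even for a finitely presented algebraic action. This makes case (2) of Theorem~\ref{T-main} sharp for metabelian groups.

\begin{theorem}\label{T-metabelian}
For an infinite finitely generated metabelian group $G$ the following are equivalent:
\begin{enumerate}[(a)]
\item every expansive action of $G$ by automorphisms which is of finite type has the strong TMP;
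\item every finitely presented expansive algebraic action of $G$ has the strong TMP;
\item $G$ has bounded torsion;
\item $\QQ G$ satisfies the Ore condition.
\end{enumerate}
\end{theorem}

The proof of the strong TMP in \cite{BGL} lifts a whole point of $X$ to a real configuration and uses integrality. We take logarithms only on the collar, where the point is close to the identity. The gluing problem then becomes a linear equation over $\RR G$ in which the group of components plays no role. We solve it with the $\ell^1$-inverses of Chung and Li \cite{CL} and the dimension count of \cite[Lemma 4.5]{BGL}, which goes back to Tamari \cite{Ta} and Elek \cite{El}. To pass beyond finite type, we show that the entropies of the finite type approximations of $X$ are eventually constant. The counterexamples for Theorem~\ref{T-shifts} generalize a construction of Meyerovitch \cite{Me}.

One finiteness assumption remains. We have not been able to remove the finite presentation of $M(X)$ in case (4). Proposition~\ref{P-connected} reduces that problem to connected abelian groups; see Question~\ref{Q}.

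The paper is organized as follows. Section~\ref{S-prelim} collects what we need about Lie subshifts, entropy and ranks. Section~\ref{S-finite} treats actions of finite type, and Section~\ref{S-beyond} treats general actions. Section~\ref{S-examples} contains the counterexamples. In Section~\ref{S-applications} we deduce the three theorems above.

\section{Preliminaries}\label{S-prelim}

Throughout, $G$ is a countably infinite amenable group with identity $e$, and $F\Subset G$ means that $F$ is a finite subset. F\o lner sequences are two-sided. For $F\Subset G$ we write $\KK F$ for the elements of $\KK G$ supported in $F$. The spaces $\ell^p(G)$ are real. Products are convolutions, $(\xi g)_s=\sum_t\xi_{st}g_{t^{-1}}$. We put $(a^*)_s=a_{s^{-1}}$, and for matrices we also transpose. The norm $\|\cdot\|_1$ of a matrix is the sum of the $\ell^1$-norms of its entries.

\subsection{Lie subshifts}

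For a compact Lie group $L$, possibly finite, $G$ acts on $L^G$ by $(sx)_t=x_{s^{-1}t}$. A \define{Lie subshift} is a closed invariant subgroup of $L^G$. We abbreviate $(x_{st})_{t\in S}\in K$ to $x|_{sS}\in K$.

\begin{lemma}\label{L-embed}
Every expansive action by automorphisms is isomorphic to a Lie subshift of some $L^G$ with $L^0$ a torus. If the action is of finite type, this subshift can be taken of the form $X(S,K)$. If the group is totally disconnected, $L$ can be taken finite.
\end{lemma}

\begin{proof}
By the Peter--Weyl theorem there is a continuous homomorphism $\varphi$ from $X$ to a compact Lie group $L$ whose kernel lies in a neighborhood witnessing expansivity. Then $x\mapsto(\varphi(s^{-1}x))_{s\in G}$ embeds $X$ equivariantly in $L^G$. In the finite type case we use the given embedding instead. Replace $L$ by $\{x_e:x\in X\}$, and $K$ by its intersection with the new $L^S$. Now $L^0$ is the image of $X^0$. A compact connected group with an expansive action by automorphisms is abelian, by \cite{Lam} or \cite[Theorem 2.4]{Sc}. So $L^0$ is a torus.
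\end{proof}

From now on $L^0=\RR^n/\ZZ^n$ with $n\ge0$, and $\exp\colon\RR^n\to L^0$ is the quotient map. For $l\in L^0$ let $|l|$ be the least value of $\|\xi\|_\infty$ with $\exp\xi=l$. For $l\notin L^0$ put $|l|=1$. Then $|l^{-1}l'|$ is a left invariant compatible metric on $L$. A Lie subshift $X$ is expansive exactly when there is $0<c<1/4$ such that $\sup_s|x_s|\le c$ forces $x=e_X$. We call such a $c$ an \define{expansivity constant}.

By \cite[Proposition 3.7]{BGL}, the strong TMP can be tested with the pseudometric $|x_e^{-1}y_e|$. Left translation reduces to the case $y=e_X$. So a Lie subshift $X$ has the strong TMP if and only if the following holds.
\begin{enumerate}
\item[(M)] For each $\varepsilon>0$ there are $\delta>0$ and $F\Subset G$ containing $e$ such that, whenever $A\Subset G$ and $x\in X$ satisfies $|x_s|\le\delta$ on $AF\setminus A$, there is $z\in X$ with $|x_s^{-1}z_s|\le\varepsilon$ on $AF$ and $|z_s|\le\varepsilon$ on $G\setminus A$.
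\end{enumerate}

\subsection{Entropy and the IE group}

We write $h(X)$ for topological entropy. For an action by automorphisms, the \define{IE group} $\IE(X)$ is the set of $x$ such that $(x,e_X)$ is an independence entropy pair, or IE-pair. We use only the following facts, none of which requires $X$ to be abelian.
\begin{enumerate}[(E1)]
\item If $Y\le X$ is closed, normal and invariant, then $h(X)=h(Y)+h(X/Y)$ \cite[Corollary 6.3]{Li}.
\item An expansive action has finite entropy, and $h(\bigcap_jX_j)=\lim_jh(X_j)$ for every decreasing sequence of its subsystems. This follows from the variational principle and the upper semicontinuity of the entropy map.
\item A continuous action has positive entropy exactly when it has an off-diagonal IE-pair. Factor maps send the IE-pairs onto the IE-pairs \cite[Proposition 3.9]{KL07}.
\item $\IE(X)$ is a closed invariant normal subgroup, and $(x,y)$ is an IE-pair exactly when $y^{-1}x\in\IE(X)$ \cite[Theorem 6.4]{KL13}.
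\item If the action is expansive, then $\Delta(X)\subset\IE(X)$ \cite[Corollary 7.2]{BGL}. If it also has the strong TMP, then IE-pairs are limits of asymptotic pairs \cite[Theorem 6.9]{BGL}, and hence $\overline{\Delta(X)}=\IE(X)$.
\end{enumerate}

\begin{lemma}\label{L-IE}
Let $G\curvearrowright X$ be an action by automorphisms with finite entropy, and let $Y\le X$ be a closed invariant subgroup, not necessarily normal. Then $h(Y)=h(X)$ if and only if $\IE(X)\subset Y$.
\end{lemma}

\begin{proof}
By (E3) and (E4), $X/\IE(X)$ has zero entropy. So $h(\IE(X))=h(X)$ by (E1), which gives the ``if'' part.

For the converse, give $X$ a bi-invariant metric and the coset space $X/Y$ the quotient metric. If $\{x_iY\}\subset X/Y$ and $\{y_j\}\subset Y$ are $(F,\varepsilon)$-separated, then so is $\{x_iy_j\}\subset X$. Hence $h(X)\ge h(Y)+h(X/Y)$. If $h(Y)=h(X)$, then $h(X/Y)=0$. By (E3), each $x\in\IE(X)$ then satisfies $xY=Y$.
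\end{proof}

\subsection{Ranks and the Ore condition}

For $a\in\KK G$, the function $F\mapsto\dim(\KK F\cdot a)$ is left invariant and submodular. By the infimum rule \cite{Ol,DFR}, $\rk(a)$ is therefore the limit of $\dim(\KK F\cdot a)/|F|$ along any F\o lner sequence. It follows that
\[
\rk(a+b)\le\rk(a)+\rk(b),\qquad \rk(uav)\le\rk(a).
\]
Regular elements have rank $1$. If $a\neq0$ has support $E$, then $\rk(a)\ge|E|^{-2}$, as one sees from translates with disjoint supports. For a finite subgroup $H$, the element $\sum_{s\in H}s$ has rank at most $1/|H|$. So a rank gap over any field implies bounded torsion.

For $a\in\Fp G$ with support $E$, the smallest group shift containing $a$ is $\Fp^G\cdot a$. The dimension of its restriction to $FE$ lies between $\dim(\Fp F\cdot a)$ and $\dim(\Fp[FEE^{-1}]\cdot a)$. Therefore
\begin{equation}\label{E-rank}
h(\Fp^G\cdot a)=\rk(a)\log p.
\end{equation}

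The next lemma is the argument of \cite{El}.

\begin{lemma}\label{L-Elek}
Let $0\ne\beta\in\ell^1(G)$. There is $c>0$ such that $\dim\{\omega\in\RR F:\beta\omega=0\}\le(1-c)|F|$ for all $F\Subset G$. In particular, $\beta\omega\neq0$ for every regular $\omega\in\QQ G$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection of $\ell^2(G)$ onto the kernel of $\omega\mapsto\beta\omega$. It commutes with right translations. So $\|P\delta_s\|^2$ has the same value $1-c$ for all $s$, and $c>0$ because $\beta\delta_e\ne0$. If $P'\le P$ projects onto a subspace of $\RR F$, that subspace has dimension $\sum_{s\in F}\|P'\delta_s\|^2\le(1-c)|F|$.

If $\omega$ is regular with support $E$, then $\omega\cdot\RR F$ is a subspace of $\RR[EF]$ of dimension $|F|$. For $F$ far along a F\o lner sequence, $\beta$ cannot annihilate it.
\end{proof}

\begin{proposition}\label{P-rings}
\begin{enumerate}[(1)]
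\item If $G$ is left orderable, or elementary amenable with bounded torsion, then $G$ has a uniform rank gap.
\item If $G$ has a rank gap over some $\Fp$, or has bounded torsion and satisfies the strong Atiyah conjecture, then $G$ has a rank gap over $\QQ$.
\item If $G$ has a rank gap over $\QQ$, then $\QQ G$ satisfies the Ore condition.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $G$ is left orderable, then $\Fp G$ is a domain and every nonzero element has rank $1$.

Let $G$ be elementary amenable with bounded torsion, and let $l$ be the least common multiple of the orders of its finite subgroups. The group $\widetilde G=\ZZ\wr G$ is elementary amenable, has the same $l$, and has no nontrivial finite normal subgroup. For such a group, Kropholler, Linnell and Moody \cite[Theorems 1.2 and 1.3]{KLM} proved that the classical quotient ring of $\Fp\widetilde G$ exists and is an $l\times l$ matrix ring over a division ring.

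So for $0\neq a\in\Fp G$ we can write $1=\sum_{i=1}^lu_iav_i$ in that ring. Clearing denominators on both sides gives $u_i',v_i'\in\Fp\widetilde G$ with $\sum_{i=1}^lu_i'av_i'$ regular. Hence $a$ has rank at least $1/l$ over $\widetilde G$. Its rank over $G$ is an infimum over fewer sets, so it is also at least $1/l$.

(2) A nonzero $a\in\QQ G$ can be scaled to have coprime integer coefficients. Its reduction modulo $p$ is then nonzero, and reduction does not increase the rank. This settles the first case. In the second case, the kernel of $a^*$ on $\ell^2(G)$ has von Neumann dimension at most $1-1/l$, with $l$ as above. This dimension is the number $1-c$ in the proof of Lemma~\ref{L-Elek} for $\beta=a^*$. Thus $\dim(\RR F\cdot a)=\dim(a^*\cdot\RR F^{-1})\ge|F|/l$.

(3) Let $\kappa$ be the gap, let $a,b\in\QQ G$ with $b$ regular, and let $E$ contain $e$ and their supports. Choose $F$ with $|EF|<(1+\kappa)|F|$, and let $V=\{w\in\QQ F:aw\in b\cdot\QQ F\}$. The solutions $(w,v)\in(\QQ F)^2$ of $aw=bv$ form a space of dimension at least $2|F|-|EF|$, and $w$ determines $v$. So $\dim V>(1-\kappa)|F|$.

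Take a basis $w_1,\dots,w_m$ of $V$ and put $\omega=\sum_iw_iw_i^*$. Then $a\omega\in b\cdot\QQ G$. Suppose $y\omega=0$ with $y\in\QQ G$. Then $\sum_i\|yw_i\|_2^2=(y\omega y^*)_e=0$, so $yV=0$ and $\dim(y\cdot\QQ F)<\kappa|F|$. Hence $\rk(y^*)<\kappa$, and $y=0$. As $\omega=\omega^*$, the element $\omega$ is regular.
\end{proof}

\section{Markovian properties of actions of finite type}\label{S-finite}

In this section we prove cases (2) and (3) of Theorem~\ref{T-main}.

\begin{theorem}\label{T-finite}
Let $G\curvearrowright X$ be an expansive action by automorphisms of finite type. If $\QQ G$ satisfies the Ore condition, or if $M(X)$ is of type $FP_2$, then the action has the strong TMP.
\end{theorem}

We first linearize the equations defining $X$. By Lemma~\ref{L-embed} we may assume that $X=X(S,K)$ and $L^0=\RR^n/\ZZ^n$. The Lie algebra $\mathfrak k$ of $K$ is a rational subspace of $(\RR^n)^S$, so it is the common kernel of finitely many integer linear forms. Their coefficients define a matrix $g\in M_{n\times k}(\ZZ G)$, supported in $S^{-1}$, such that for every $\xi\colon G\to\RR^n$ and $s\in G$,
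\[
\xi|_{sS}\in\mathfrak k\iff(\xi g)_s=0.
\]
Here $\xi$ is a row vector. Since $K$ is closed, there is $0<\delta_0<1/2$ with the following two properties.
\begin{enumerate}[(L1)]
\item If $(\xi g)_s=0$, then $(\exp\xi)|_{sS}\in K$.
\item If $(\exp\xi)|_{sS}\in K$ and $\|\xi_t\|_\infty\le\delta_0$ for all $t\in sS$, then $(\xi g)_s=0$.
\end{enumerate}

The group $X\cap(L^0)^G$ has identity component $X^0$. It is cut out by the translates of the characters that vanish on $K\cap(L^0)^S$. Over $\QQ$, these characters span the same space as the rows of $g^*$. Therefore
\begin{equation}\label{E-M}
M(X)\cong(\QQ G)^n/(\QQ G)^kg^*.
\end{equation}

Theorem~\ref{T-finite} follows from Proposition~\ref{P-glue} and Lemma~\ref{L-syzygy} below. The proposition uses neither amenability nor expansivity.

\begin{proposition}\label{P-glue}
Suppose there are $r\in M_{k\times n}(\ell^1(G))$ and $w\in M_{k\times m}(\RR G)$ such that $gw=0$, and such that every $d\in(\RR G)^k$ with $dw=0$ satisfies $drg=d$. Then $X(S,K)$ has the strong TMP.
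\end{proposition}

\begin{proof}
We verify (M). Let $T\Subset G$ be a symmetric set containing $e$, $S$ and the support of $w$, and put $F=T^4$. Given $\varepsilon>0$, choose $0<\delta\le\delta_0$ with $\delta(1+\|g\|_1\|r\|_1)\le\varepsilon$.

Let $A\Subset G$, and let $x\in X$ satisfy $|x_s|\le\delta$ on $AF\setminus A$. For $s\in AF\setminus A$ let $\eta_s\in\RR^n$ be the vector with $\exp\eta_s=x_s$ and $\|\eta_s\|_\infty\le\delta$. Put $\eta_s=0$ for all other $s$. Let $x'\in L^G$ agree with $x$ on $AF$ and with the identity elsewhere. Then $x'=\exp\eta$ on $G\setminus A$. We record the failure of $x'$ to lie in $X$ by
\[
d_s=\begin{cases}0&\text{if }sS\subset AF,\\(\eta g)_s&\text{otherwise.}\end{cases}
\]
Then $d$ has finite support and $\|d\|_\infty\le\delta\|g\|_1$. Moreover,
\begin{equation}\label{E-local}
d_s=(\eta g)_s\quad\text{whenever }sS\cap A=\varnothing.
\end{equation}
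Indeed, only the case $sS\subset AF\setminus A$ needs checking. There $\exp\eta=x$ on $sS$, so $(\eta g)_s=0$ by (L2).

We claim that $dw=0$. The value $(dw)_s$ depends only on the restriction of $d$ to $sT$. If $sT^2\cap A=\varnothing$, then $d=\eta g$ on $sT$ by \eqref{E-local}, so $(dw)_s=(\eta gw)_s=0$. Otherwise $s\in AT^2$. Then $sTS\subset AF$, so $d$ vanishes on $sT$. This proves the claim.

By hypothesis, $\xi=dr$ satisfies $\xi g=d$. Also $\|\xi\|_\infty\le\delta\|g\|_1\|r\|_1$. Define
\[
z_s=x'_s\exp(-\xi_s).
\]
Fix $s\in G$. If $sS\subset AF$, then $x'|_{sS}=x|_{sS}\in K$. As $(\xi g)_s=d_s=0$, we also have $\exp(-\xi)|_{sS}\in K$ by (L1). Hence $z|_{sS}\in K$.

If $sS\not\subset AF$, then $sS\cap A=\varnothing$, so $z=\exp(\eta-\xi)$ on $sS$. Since $((\eta-\xi)g)_s=0$, (L1) again gives $z|_{sS}\in K$. Thus $z\in X$.

Finally, $|x_s^{-1}z_s|\le\|\xi\|_\infty\le\varepsilon$ on $AF$, and $|z_s|\le\delta+\|\xi\|_\infty\le\varepsilon$ on $G\setminus A$.
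\end{proof}

In particular, group shifts of finite type have the strong TMP. This is the case $n=0$, in which there is nothing to correct.

\begin{lemma}\label{L-syzygy}
Under the hypotheses of Theorem~\ref{T-finite}, there are $r$ and $w$ as in Proposition~\ref{P-glue}.
\end{lemma}

\begin{proof}
We may assume $n\geq1$. We begin as in \cite[Section 3]{CL}. If $\xi\in\ell^\infty(G)^n$ and $\xi g=0$, then $\exp(\lambda\xi)\in X$ for all real $\lambda$ by (L1). Taking $\lambda$ small, expansivity gives $\xi=0$. By the Hahn--Banach theorem, the map $v\mapsto gv$ from $M_{k\times1}(\ell^1(G))$ to $M_{n\times1}(\ell^1(G))$ therefore has dense image. Choose $u\in M_{k\times n}(\QQ G)$ such that $f=gu$ satisfies $\|I-f\|_1<1$. Then $f$ is invertible over $\ell^1(G)$. Put
\[
r=uf^{-1},\qquad\pi=I-rg=I-uf^{-1}g.
\]
Then $g\pi=0$. We must find $w$ with $gw=0$ such that $dw=0$ implies $d\pi=0$.

\emph{Suppose that $\QQ G$ satisfies the Ore condition.} Let $\mathcal O$ be the set of $c\in\ell^1(G)$ such that $c\omega\in\QQ G$ for some regular $\omega\in\QQ G$. Let $c_1,c_2\in\mathcal O$ have such denominators $\omega_1,\omega_2$. Write $\omega_1\omega=\omega_2v$ with $\omega$ regular. Then $\omega_1\omega$ is a common denominator for $c_1$ and $c_2$. Next write $(c_2\omega_2)\omega'=\omega_1v'$ with $\omega'$ regular. Then $\omega_2\omega'$ is a denominator for $c_1c_2$. So $\mathcal O$ is a ring, and finitely many of its elements have a common denominator.

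Let $c\in\mathcal O$ be invertible in $\ell^1(G)$, with denominator $\omega$. We check that $q=c\omega$ is regular. If $qy=0$, then $\omega y=0$ and $y=0$. If $yq=0$, then $yc=0$ by Lemma~\ref{L-Elek}, and again $y=0$. As $c^{-1}q=\omega$, we get $c^{-1}\in\mathcal O$.

It follows by induction on the size that a matrix $I-N$ over $\mathcal O$ with $\|N\|_1<1$ is invertible over $\mathcal O$. To see this, write $N$ in blocks with $N_{11}$ of size one. Then $1-N_{11}$ is invertible in $\mathcal O$. The Schur complement is $I-N'$, where $N'=N_{22}+N_{21}(1-N_{11})^{-1}N_{12}$. Since $\|N_{12}\|_1<1-\|N_{11}\|_1$, we have $\|N'\|_1\le\|N_{22}\|_1+\|N_{21}\|_1<1$.

Hence $f^{-1}$ and $\pi$ have entries in $\mathcal O$. Let $\omega$ be a common denominator for the entries of $\pi$, and put $w=\pi\omega\in M_k(\QQ G)$. Then $gw=0$. If $dw=0$, then $(d\pi)\omega=0$, so $d\pi=0$ by Lemma~\ref{L-Elek}.

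\emph{Suppose that $M(X)$ is of type $FP_2$.} By \eqref{E-M} and Schanuel's lemma, the right module $W=\{y\in M_{k\times1}(\QQ G):gy=0\}$ is finitely generated. Let the columns of $w$ generate it, and let $dw=0$. Then $dW=0$.

Fix $1\le j\le k$, and let $g_j$ and $\pi_j$ be the $j$-th columns of $g$ and $\pi$. Let $E$ contain the supports of $f$ and $g$. For $F\Subset G$, the solutions $(v,\omega)\in(\QQ F)^n\times\QQ F$ of $fv=g_j\omega$ form a space of dimension at least $(n+1)|F|-n|EF|$. In each solution $v=f^{-1}g_j\omega$, so $\omega$ determines $v$. Moreover $\pi_j\omega$ has entries in $\QQ G$, and hence lies in $W$.

Thus $d\pi_j\in\ell^1(G)$ annihilates a subspace of $\RR F$ of dimension at least $(n+1)|F|-n|EF|$. Along a F\o lner sequence this is $(1-o(1))|F|$. Lemma~\ref{L-Elek} gives $d\pi_j=0$.
\end{proof}

\section{Markovian properties beyond finite type}\label{S-beyond}

In this section we prove the following theorem, which includes cases (1) and (4) of Theorem~\ref{T-main}.

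\begin{theorem}\label{T-beyond}
An expansive action by automorphisms $G\curvearrowright X$ has the strong TMP in each of the following cases:
\begin{enumerate}[(1)]
\item $\ZZ G$ is left Noetherian;
\item $G$ has a rank gap over every $\Fp$, and $X$ is totally disconnected;
\item $G$ has a uniform rank gap, and $M(X)$ is finitely presented.
\end{enumerate}
\end{theorem}

Fix finite sets $e\in S_1\subset S_2\subset\cdots$ with union $G$. The \define{finite type approximations} of a Lie subshift $X$ are the subshifts $X_j=X(S_j,X|_{S_j})$. They decrease to $X$.

\begin{lemma}\label{L-approx}
Let $X$ be an expansive Lie subshift. Then $X_j$ is expansive for all large $j$. If some expansive $X_j$ has the strong TMP and $h(X_j)=h(X)$, then $X$ has the strong TMP.
\end{lemma}

\begin{proof}
Let $c$ be an expansivity constant for $X$. By compactness, if $j$ is large, then every $x\in X$ with $|x_s|\le c$ on $S_j$ has $|x_e|\le c/2$. Let $x\in X_j$ have $\mu=\sup_s|x_s|\le c$. Then $\mu\le c/2$, so the point $x^2\in X_j$ has supremum $2\mu\le c$. Repeating this gives $2^i\mu\le c$ for all $i$. Hence $\mu=0$, and $X_j$ is expansive.

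For the second assertion, (E5) and Lemma~\ref{L-IE} give $\Delta(X_j)\subset\IE(X_j)\subset X$. Apply (M) in $X_j$ to a point $x\in X$, with $\varepsilon$ less than an expansivity constant for $X_j$. The resulting $z\in X_j$ satisfies $|z_s|\le\varepsilon$ outside a finite set. Every limit point of $sz$ as $s\to\infty$ is then bounded by $\varepsilon$ everywhere, and so equals the identity. Thus $z\in\Delta(X_j)\subset X$, and (M) holds for $X$.
\end{proof}

By (E2), it remains to show that the sequence $h(X_j)$ is eventually constant. We begin with finite alphabets.

\begin{lemma}\label{L-linear}
Suppose that all nonzero elements of $\Fp G$ have rank at least $\kappa$. If $Y'\subset Y\subset\Fp^G$ are group shifts with $h(Y')<h(Y)$, then $h(Y)-h(Y')\ge\kappa\log p$.
\end{lemma}

\begin{proof}
Let $Y_j$ be a finite type approximation of $Y$. It has the strong TMP, and $h(Y')<h(Y_j)$. By (E5) and Lemma~\ref{L-IE}, there is a homoclinic point $z\in Y_j\setminus Y'$. Being homoclinic in $\Fp^G$, it has finite support.

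As $Y'$ is closed, some linear form $y\mapsto(ya)_e$ with $a\in\Fp G$ vanishes on $Y'$ but not at $z$. By invariance, $Y'a=0$. So $Y_ja$ is a factor of $Y_j/Y'$, and it contains the nonzero element $za\in\Fp G$. By (E1) and \eqref{E-rank}, $h(Y_j)-h(Y')\ge\kappa\log p$. Now let $j\to\infty$.
\end{proof}

\begin{lemma}\label{L-finite}
Suppose that $\ZZ G$ is left Noetherian, or that $G$ has a rank gap over every $\Fp$. Let $L$ be a finite group, and let $Y_1\supset Y_2\supset\cdots$ be group shifts in $L^G$. Then $h(Y_j)$ is eventually constant.
\end{lemma}

\begin{proof}
We use induction on $|L|$, the case $|L|=1$ being trivial. We may assume that $y\mapsto y_e$ maps every $Y_j$ onto $L$, since otherwise the sequence eventually has a smaller alphabet.

If $L$ has a proper nontrivial normal subgroup $N$, apply the inductive hypothesis to $Y_j\cap N^G$ and to the images of $Y_j$ in $(L/N)^G$, and use (E1). Suppose next that $L=\Fp$. In the Noetherian case the annihilators of the $Y_j$ in $\Fp G$ stabilize, and hence so do the $Y_j$. In the other case Lemma~\ref{L-linear} applies.

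There remains the case of a nonabelian simple group $L$. Call $s,t\in G$ equivalent if the homomorphisms $y\mapsto y_s$ and $y\mapsto y_t$ have the same kernel in $Y_j$. This relation is left invariant, so its classes are the left cosets of a subgroup $H_j$. The subgroups $H_j$ increase with $j$.

Surjections onto a nonabelian simple group which have pairwise distinct kernels are jointly surjective onto the product. So the restriction of $Y_j$ to $F\Subset G$ has $|L|^m$ elements, where $m$ is the number of cosets of $H_j$ that meet $F$. If $H_j$ is finite, then $m=|FH_j|/|H_j|$. In general $m\le|FE|/|E|$ for every nonempty $E\Subset H_j$. Hence
\[
h(Y_j)=\frac{\log|L|}{|H_j|},
\]
which is read as $0$ when $H_j$ is infinite.

If $G$ has a rank gap, it has bounded torsion, and this expression takes only finitely many values. If $\ZZ G$ is left Noetherian, the left ideals generated by $\{s-1:s\in H_j\}$ stabilize, and hence so do the $H_j$.
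\end{proof}

For a Lie subshift $X\subset L^G$, put $A_j=X_j\cap(L^0)^G$, and let $Y_j$ be the image of $X_j$ in $(L/L^0)^G$. Both sequences decrease. The group $A_j$ is abelian with identity component $X_j^0$, and (E1) gives
\begin{equation}\label{E-split}
h(X_j)=h(A_j)+h(Y_j).
\end{equation}

\begin{proposition}\label{P-connected}
Suppose that $G$ has a uniform rank gap, and let $X$ be an expansive Lie subshift. If $h(X_j^0)$ is eventually constant, then $X$ has the strong TMP.
\end{proposition}

\begin{proof}
Let $\kappa$ be the gap. We first claim that an algebraic action on a totally disconnected group $Q$ with $h(Q)>0$ has $h(Q)\ge\kappa\log2$. The group $Q$ is the inverse limit of the duals of the finitely generated submodules of $\widehat Q$, so one of these duals has positive entropy. A finitely generated submodule of $\widehat Q$ has finite exponent. It therefore has a finite filtration whose factors are cyclic modules, each killed by a prime. The dual of such a factor is a group shift in some $\Fp^G$. The claim follows from (E1) and Lemma~\ref{L-linear} with $Y'=0$.

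Take $j$ so large that $X_j$ is expansive and $h(X_j^0)=h(X_{j+1}^0)$. The image of $X_j^0$ in $A_j/A_{j+1}$ is a factor of $X_j^0/X_{j+1}^0$, so it has zero entropy. The quotient of $A_j/A_{j+1}$ by this image is totally disconnected. Hence $h(A_j)-h(A_{j+1})$ is either $0$ or at least $\kappa\log2$. These entropies are finite, so $h(A_j)$ is eventually constant.

By Lemma~\ref{L-finite}, \eqref{E-split} and (E2), we get $h(X_j)=h(X)$ for large $j$. By Proposition~\ref{P-rings}, $\QQ G$ satisfies the Ore condition. So $X_j$ has the strong TMP by Theorem~\ref{T-finite}, and Lemma~\ref{L-approx} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-beyond}]
Realize $X$ as a Lie subshift as in Lemma~\ref{L-embed}.

(1) The annihilators of the $A_j$ in $(\ZZ G)^n$ stabilize, so the $A_j$ do. By Lemma~\ref{L-finite}, \eqref{E-split} and (E2), we have $h(X_j)=h(X)$ for large $j$. As $\QQ G$ is left Noetherian, $M(X_j)$ is of type $FP_2$. Apply Theorem~\ref{T-finite} and Lemma~\ref{L-approx}.

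(2) Here $L$ is finite, so each $X_j$ has the strong TMP. Apply Lemma~\ref{L-finite}, (E2) and Lemma~\ref{L-approx}.

(3) The groups $X_j^0$ decrease to a connected subgroup of $X$ that contains $X^0$, hence to $X^0$. Write $\widehat{X_j^0}=(\ZZ G)^n/J_j$. Then $\widehat{X^0}=(\ZZ G)^n/J$ with $J=\bigcup_jJ_j$. As $M(X)$ is finitely presented, $\QQ J$ is finitely generated. So $\QQ J_j=\QQ J$ for large $j$. Since $(\ZZ G)^n/J_j$ is torsion-free as an abelian group, this gives $J_j=J$, that is, $X_j^0=X^0$. Apply Proposition~\ref{P-connected}.
\end{proof}

\section{Actions without the strong TMP}\label{S-examples}

\subsection{Group shifts}

Let $\Phi$ be the subgroup of elements of $G$ with finitely many conjugates, and let $\Phi^+$ be the union of the finite normal subgroups of $G$. Then $\Phi^+$ is a normal subgroup contained in $\Phi$, and $\Phi/\Phi^+$ is torsion-free abelian \cite[Chapter 4, \S1]{Pa}.

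\begin{proposition}\label{P-nogap}
\begin{enumerate}[(1)]
\item If $\Phi^+$ is infinite, then some group shift over $G$ does not have the strong TMP.
\item If $\Phi^+$ is finite and $G$ has no rank gap over $\Fp$, then there is a group shift $X\subset\Fp^G$ with $h(\overline{\Delta(X)})<h(X)$. If $\Phi^+$ is trivial, $X$ can be chosen with $\Delta(X)=\{0\}$.
\end{enumerate}
\end{proposition}

For part (2) we combine Passman's method with McCoy's argument on zero divisors in polynomial rings.

\begin{lemma}\label{L-McCoy}
Let $I$ and $J$ be two-sided ideals of $\Fp G$ with $I\ne0$ and $JI=0$. Then $J\tau=0$ for some nonzero $\tau\in\Fp\Phi^+$.
\end{lemma}

\begin{proof}
Let $\theta\colon\Fp G\to\Fp\Phi$ be restriction to $\Phi$. Then $\theta(I)$ and $\theta(J)$ are ideals of $\Fp\Phi$, with $\theta(I)\neq0$ and $J\subset\Fp G\cdot\theta(J)$. By \cite[Chapter 4, \S2]{Pa}, $JI=0$ implies $\theta(J)\theta(I)=0$.

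Order the group $\Phi/\Phi^+$, which grades $\Fp\Phi$. Among the nonzero $\beta\in\Fp\Phi$ with $\theta(J)\beta=0$, choose one with the fewest homogeneous components. Let $\beta_0$ be its top component.

Let $\alpha\in\theta(J)$ have components $\alpha_1,\alpha_2,\dots$ in decreasing order of degree. We show by induction that $\alpha_i\beta=0$. If this holds for all smaller indices, then the top degree in $\alpha\beta=0$ gives $\alpha_i\beta_0=0$. So $\alpha_i\beta$ has fewer components than $\beta$. It is annihilated by $\theta(J)$, and therefore it is zero.

Hence $\theta(J)\beta_0=0$, and so $J\beta_0=0$. Take $\tau=\beta_0s^{-1}$ with $s$ in the support of $\beta_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P-nogap}]
(1) Let $X\subset\mathbb F_2^G$ consist of the points that are constant on each coset of $\Phi^+$, and let $x$ be the indicator function of $\Phi^+$. Given $F\Subset G$, choose a finite normal subgroup $A$ containing $F\cap\Phi^+$. Then $AF\setminus A$ is disjoint from $\Phi^+$, so $x$ vanishes on it. For $\varepsilon<1$, the only candidate for $z$ in (M) is the indicator function of $A$. This point is not in $X$.

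(2) For $\varepsilon>0$, let $I_\varepsilon\neq0$ be the ideal generated by the elements of rank less than $\varepsilon$. Let $J_\varepsilon$ be its left annihilator, which is a two-sided ideal. The ideals $J_\varepsilon$ increase as $\varepsilon$ decreases, and $\Fp\Phi^+$ is finite. By Lemma~\ref{L-McCoy}, a single nonzero $\tau\in\Fp\Phi^+$ satisfies $J_\varepsilon\tau=0$ for all $\varepsilon$.

List the elements $z\in\Fp G$ with $z\tau\ne0$ as $z_1,z_2,\dots$. No $z_i$ lies in any $J_\varepsilon$. Since $\rk(uav)\le\rk(a)$, we can choose $a_i\in\Fp G$ with $z_ia_i\ne0$ and $\rk(a_i)<2^{-i}\rk(\tau)$. Put
\[
X=\{x\in\Fp^G:xa_i=0\text{ for all }i\},\qquad Y=\{x\in\Fp^G:x\tau=0\}.
\]
By (E1), (E2) and \eqref{E-rank},
\[
h(X)\ge\Big(1-\sum_i\rk(a_i)\Big)\log p>(1-\rk(\tau))\log p=h(Y).
\]
Homoclinic points of $X$ have finite support, and no $z_i$ is in $X$. So $\overline{\Delta(X)}\subset Y$. If $\Phi^+$ is trivial, then $\tau$ is a nonzero scalar and $Y=\{0\}$.
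\end{proof}

\subsection{A finitely presented action}

\begin{example}\label{Ex-lamp}
Suppose that $G$ contains a lamplighter group $\Lambda=(\ZZ/p\ZZ)\wr\ZZ=\langle a,t\rangle$, where $a$ has order $p$ and the elements $a_i=t^iat^{-i}$ generate the base group. Let
\[
X=\{x\in(\RR/\ZZ)^G:x_{sa}=x_s\text{ and }x_{st}+x_{st^{-1}}=3x_s\text{ for all }s\in G\}.
\]
This is a finitely presented algebraic action. Consider a solution in $\RR/\ZZ$ of $y_{i+1}+y_{i-1}=3y_i$ with all $|y_i|<1/5$. It lifts to a bounded real solution, so it is zero. Hence the action is expansive.
\end{example}

\begin{proposition}\label{P-lamp}
The action in Example~\ref{Ex-lamp} does not have the strong TMP.
\end{proposition}

\begin{proof}
Put $\lambda=(3-\sqrt5)/2$ and $w_i=\lambda^{|i|}/\sqrt5$. Then $3w_i-w_{i+1}-w_{i-1}$ equals $1$ for $i=0$ and $0$ otherwise. So $w$ solves the recurrence modulo $1$. For $B\subset\ZZ$, let $H_B$ be the subgroup generated by the $a_i$ with $i\in B$.

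Suppose that (M) holds for $\varepsilon=1/10$, with $\delta$ and $F$. Choose $q$ such that $F\cap\Lambda\subset\{vt^i:v\in H_{[-q,q]},\ |i|\le q\}$. Choose $m>q$ with $\lambda^m<\min(\delta,1/10)$. Define
\[
x_{vt^i}=w_{i-2m}-w_{i+2m}\bmod 1\qquad(v\in H_{\ZZ\setminus\{0\}},\ i\in\ZZ),
\]
and put $x_s=0$ for all other $s\in G$. The recurrence holds on each coset of $\langle t\rangle$. We have $vt^ia=va_it^i$. For $i\ne0$, multiplication by $a_i$ preserves $H_{\ZZ\setminus\{0\}}$, and for $i=0$ all values of $x$ vanish. So $x\in X$.

Let $A=\{vt^i:v\in H_{[1,4m]},\ m\le i\le3m\}$. Every element of $(AF\setminus A)\cap\Lambda$ has the form $vt^i$ with $v\in H_{[1,4m]}$, $i>0$ and $|i-2m|>m$. Hence $|x_s|\le2\lambda^m/\sqrt5<\delta$ on $AF\setminus A$. Let $z\in X$ be the point given by (M).

The sequences $(z_{t^i}-w_{i-2m})_i$ and $(z_{at^i})_i$ solve the recurrence. The first is bounded by $1/10+\lambda^m<1/5$. The second is bounded by $1/10$, because $at^i\notin A$. So both vanish. This gives $z_e=w_{2m}\ne0=z_a$ in $\RR/\ZZ$, which contradicts $z\in X$.
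\end{proof}

\section{Applications}\label{S-applications}

We now combine Sections~\ref{S-finite}, \ref{S-beyond} and \ref{S-examples}.

\begin{proof}[Proof of Theorem~\ref{T-main}]
Theorems~\ref{T-finite} and \ref{T-beyond} give the strong TMP, so $\overline{\Delta(X)}=\IE(X)$ by (E5). Assertion (i) follows from (E3) and (E4). For an action by automorphisms on any compact metrizable group, $\IE(X)=X$ is equivalent to completely positive entropy, both in the topological sense and for the Haar measure \cite[Theorems 7.4 and 8.1]{CL}. This gives (ii).
\end{proof}

\begin{corollary}
Under any of the hypotheses of Theorem~\ref{T-main}, we have $\overline{\Delta(X)}=\IE(X)$. This group is the smallest closed invariant subgroup of $X$ with entropy $h(X)$. The Haar measure is the only measure of maximal entropy if and only if $\Delta(X)$ is dense.
\end{corollary}

\begin{proof}
The equality was shown above, and the second assertion follows from Lemma~\ref{L-IE}. When the entropy is finite, uniqueness of the measure of maximal entropy is equivalent to completely positive entropy \cite[Section 8]{CL}.
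\end{proof}

For group shifts, the implication from density to uniqueness was proved in \cite{BGMT}.

\begin{proof}[Proof of Theorem~\ref{T-shifts}]
Theorem~\ref{T-beyond}(2) shows that (b) implies (a). Suppose that (b) fails. If $\Phi^+$ is infinite, then (a) fails by Proposition~\ref{P-nogap}(1). Otherwise Proposition~\ref{P-nogap}(2) and Lemma~\ref{L-IE} give a group shift with $\overline{\Delta(X)}\ne\IE(X)$, and (a) fails by (E5).

A rank gap implies bounded torsion. For elementary amenable groups the converse is Proposition~\ref{P-rings}(1).

Finally, let $\Phi^+$ be trivial. If (a) holds, then by (E3)--(E5) every group shift of positive entropy has a nontrivial homoclinic point. If (b) fails, Proposition~\ref{P-nogap}(2) gives a group shift of positive entropy without one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-metabelian}]
Proposition~\ref{P-rings} shows that (c) implies (d), and Theorem~\ref{T-finite} shows that (d) implies (a). Clearly (a) implies (b).

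Suppose that (c) fails. By Proposition~\ref{P-lamp}, it suffices to find a lamplighter subgroup in $G$. The commutator subgroup $G'$ is a finitely generated module over the Noetherian ring $\ZZ[G/G']$. So its torsion subgroup $T$ is finitely generated as a module and has finite exponent. Since $G/G'$ has bounded torsion and $G$ does not, $T$ is infinite. Hence, for some prime $p$, the finitely generated module $T_p=\{v\in T:pv=0\}$ is infinite.

Fix a finite generating set of $G$. If each module generator of $T_p$ were killed by a nonzero polynomial over $\Fp$ in each generator of $G$, then $T_p$ would be finite. So there are $a\in T_p$ and $t\in G$ such that $\Fp[t^{\pm1}]a$ is free of rank one. Then $\langle a,t\rangle\cong(\ZZ/p\ZZ)\wr\ZZ$.
\end{proof}

By Proposition~\ref{P-connected}, a positive answer to the following question would remove the hypothesis on $M(X)$ from case (4) of Theorem~\ref{T-main}.

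\begin{question}\label{Q}
Let $G$ be an amenable group with a uniform rank gap. Is the entropy eventually constant along every decreasing sequence of connected closed invariant subgroups of an expansive algebraic action of $G$?
\end{question}

\end{document}
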